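\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\bL{{\mathbf L}}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\pair{\langle}{\rangle}

\title{A characterization of duality for iterated outer $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for duality between double iterated outer $L^p$ spaces on finite sets, with constants independent of the cardinality. It is a covering condition on the two outer measures, it depends on the exponents through a single ratio, and it is strictly weaker than each of the two sufficient conditions of Fraccaroli. We prove a corresponding criterion for any number of iterations. We also find all the exponents for which iterated outer $L^p$ quasi-norms are equivalent to norms uniformly over all finite settings. For $L^p_\mu(\ell^q_\nu(\ell^r_\omega))$ with $p<\infty$, this happens exactly when $p=q=r=1$, or when $1\le r\le q<\infty$ and $1/p-1/q+1/r<1$.
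\end{abstract}

\maketitle

\section{Introduction}

Do and Thiele \cite{DT} developed $L^p$ spaces over outer measures in order to split estimates in time-frequency analysis into a H\"older inequality and embedding theorems. Uraltsev \cite{U} iterated their construction, using one outer $L^p$ quasi-norm as the size inside another. The resulting quasi-norms extend mixed Lebesgue norms to sets with no product structure. It is natural to ask when they keep two basic features of mixed norms, the triangle inequality and duality. Fraccaroli studied this question in \cite{F1} for one iteration and in \cite{F2} for two; see also the thesis \cite{F3}.

We first give the definitions. Throughout, $X$ is a finite nonempty set and $\omega$ is a measure on $X$ with a strictly positive weight. An outer measure is a monotone subadditive set function vanishing on $\varnothing$. The outer measures called $\mu,\nu,\mu_k$ are finite and strictly positive on nonempty sets. The outer measure \emph{generated} by a family of sets with given costs assigns to $A$ the least total cost of a covering of $A$. All our quasi-norms depend only on absolute values, so functions are taken to be nonnegative. We write $\pair{f,g}=\norm{fg}_{L^1(X,\omega)}$.

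Let $\norm{\cdot}_Y$ be a \emph{lattice quasi-norm}, that is, a quasi-norm on functions on $X$ that is monotone in the pointwise order. For an outer measure $\mu$ and $q\in(0,\infty]$, set
\begin{equation}\label{eq:size}
\begin{gathered}
S(f)=\max_{\varnothing\ne A\subseteq X}\mu(A)^{-1/q}\norm{f1_A}_Y,\\
\mu(S(f)>\lambda)=\min\{\mu(B)\colon S(f1_{B^c})\le\lambda\}.
\end{gathered}
\end{equation}
We define $\norm{f}_{L^\infty_\mu(Y,q)}=S(f)$ and, for $0<p<\infty$,
\[
\norm{f}_{L^p_\mu(Y,q)}=\Big(\int_0^\infty p\lambda^{p-1}\mu(S(f)>\lambda)\,d\lambda\Big)^{1/p}.
\]
Given a \emph{setting} $(X,\mu_n,\dots,\mu_2,\omega)$ and exponents $p_1,\dots,p_n\in(0,\infty]$, the iterated outer $L^p$ spaces are
\[
\bL_1=L^{p_1}(X,\omega),\qquad \bL_k=L^{p_k}_{\mu_k}(\bL_{k-1},p_{k-1}),\quad 2\le k\le n.
\]
When all $p_i\ge1$, we write $\bL_k'$ for the space built from the conjugate exponents $p_i'$. For $(\mu_3,\mu_2)=(\mu,\nu)$ and $(p_3,p_2,p_1)=(p,q,r)$, the usual notation is $\bL_2=L^q_\nu(\ell^r_\omega)$ and $\bL_3=L^p_\mu(\ell^q_\nu(\ell^r_\omega))$.

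We study the sharpness of H\"older's inequality and the triangle inequality for arbitrarily many summands, namely
\begin{gather}
\norm{f}_{\bL_n}\le D\sup\{\pair{f,g}\colon\norm{g}_{\bL_n'}\le1\},\tag{H}\label{H}\\
\norm[\Big]{\sum_i f_i}_{\bL_n}\le C\sum_i\norm{f_i}_{\bL_n}.\tag{T}\label{T}
\end{gather}
The inequality opposite to \eqref{H} always holds up to a constant \cite{DT,F2}, so \eqref{H} implies \eqref{T}. On a fixed finite set both hold with some constant. The problem is to control the constants.

For $n=2$ and exponents in $(1,\infty)$, both inequalities hold uniformly over all settings \cite{F1}. For $n=3$ and $p,q,r\in(1,\infty)$, Theorem 1.4 of \cite{F2} gives them under a \emph{canopy condition} if $q<r$, under a \emph{crop condition} if $q>r$, and unconditionally if $q=r$. We recall the two conditions in Section \ref{sec:examples}. The same paper shows that some hypothesis is needed when $1/p-1/q+1/r>1$. It asks for necessary and sufficient conditions on the setting, and whether the distinction between $q<r$ and $q>r$ is intrinsic.

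To answer these questions we introduce one condition. For $\theta\in(0,1)$ and a measure $h$ on $X$, possibly vanishing at some points, let
\begin{equation}\label{eq:kappa}
\kappa_h(A)=\kappa_h^\theta(A)=\min\Big\{\sum_{U\in\mathcal U}\nu(U)^{1-\theta}h(U)^\theta\colon \mathcal U\text{ is a partition of }A\Big\}.
\end{equation}
This is the outer measure generated by a geometric mean of $\nu$ and $h$.

\begin{condition}[Pruning]\label{cond:pruning}
The triple $(X,\mu,\nu)$ satisfies the \emph{pruning condition with exponent $\theta$ and parameter $P$} if for every measure $h$ there is a set $B\subseteq X$ such that
\[
\mu(B)\le P\kappa_h(X),\qquad \kappa_h(A)\le\mu(A)\quad\text{for all }A\subseteq X\setminus B.
\]
\end{condition}

Our first result characterizes duality in the double iterated case.

\begin{theorem}\label{thm:double}
Let $p,q,r\in(1,\infty)$ with $q\ne r$, and set
\[
\theta=\min\{q/r,\,q'/r'\}\in(0,1).
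\]
There are constants $C_1=C_1(p,q,r,P)$ and $C_2=C_2(p,q,r,D)$ such that the following statements hold in every setting $(X,\mu,\nu,\omega)$.
\begin{enumerate}[(i)]
\item If the pruning condition holds with exponent $\theta$ and parameter $P$, then $L^p_\mu(\ell^q_\nu(\ell^r_\omega))$ satisfies \eqref{H} and \eqref{T} with constant $C_1$.
\item If $L^p_\mu(\ell^q_\nu(\ell^r_\omega))$ satisfies \eqref{H} with constant $D$, then the pruning condition holds with exponent $\theta$ and parameter $C_2$.
\end{enumerate}
\end{theorem}

Thus the validity of \eqref{H} does not depend on $p$, and it is unchanged when $(q,r)$ is replaced by $(q',r')$. We show in Section \ref{sec:examples} that the canopy condition and the crop condition each imply the pruning condition for every $\theta$. Hence either one alone gives duality for all $p,q,r\in(1,\infty)$. Neither is necessary, and the pruning conditions for different $\theta$ are all distinct.

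The second result covers any number of iterations. For $q<\infty$, we say that $Y$ \emph{collapses weakly} with respect to $(\mu,q)$ with constant $W$ if
\begin{equation}\label{eq:weak}
\mu(S(f)>\lambda)\le W^q\lambda^{-q}\norm{f}_Y^q\qquad\text{for all $f$ and all $\lambda>0$}.
\end{equation}
This is a weak type version of one half of the collapsing equivalence $L^q_\mu(Y,q)\sim Y$ studied in \cite{F1,F2}.

\begin{theorem}\label{thm:n}
Let $n\ge2$ and $p_1,\dots,p_n\in(1,\infty)$. In every setting, the following properties are equivalent. The constant in either one can be bounded in terms of the exponents and the constant in the other.
\begin{enumerate}[(i)]
\item For $2\le k\le n$, the space $\bL_k$ satisfies \eqref{H}.
\item For $2\le k\le n$, the spaces $\bL_{k-1}$ and $\bL_{k-1}'$ collapse weakly with respect to $(\mu_k,p_{k-1})$ and $(\mu_k,p_{k-1}')$, respectively.
\end{enumerate}
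Both properties hold, with constants depending only on the exponents and the canopy parameters, if $(X,\mu_k,\mu_{k-1})$ satisfies the canopy condition for $3\le k\le n$.
\end{theorem}

The third result finds the exponents for which no hypothesis on the setting is needed. Here \emph{uniformly} means with a constant depending only on the exponents.

\begin{theorem}\label{thm:range}
Let $n\ge2$ and $p_1,\dots,p_n\in(0,\infty]$.
\begin{enumerate}[(i)]
\item If $p_n<\infty$, then $\bL_n$ satisfies \eqref{T} uniformly if and only if either all $p_i$ equal $1$, or, for some $1\le j\le n-1$,
\begin{equation}\label{eq:range}
1\le p_1=\dots=p_j<p_{j+1}<\dots<p_{n-1}<\infty,\qquad \frac1{p_n}-\frac1{p_{n-1}}+\frac1{p_1}<1.
\end{equation}
\item If $p_n=\infty$, then $\bL_n$ satisfies \eqref{T} uniformly if and only if $\bL_{n-1}$ does.
\item If all $p_i\in(1,\infty)$, then $\bL_n$ satisfies \eqref{H} uniformly if and only if $p_1=\dots=p_{n-1}$.
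\end{enumerate}
\end{theorem}

For $n=3$, the range \eqref{eq:range} is $1\le r\le q<\infty$, $1/p-1/q+1/r<1$. In it, the conditions of \cite{F2} can be dropped from the triangle inequality. For $q<r$, the uniform triangle inequality fails for every finite $p$. So the distinction between $q<r$ and $q>r$ is intrinsic for \eqref{T}, although it disappears for \eqref{H}. The strict inequalities in \eqref{eq:range} matter: \eqref{T} holds uniformly for $(p_1,\dots,p_4)=(2,2,3,4)$ and fails for $(2,3,3,4)$. We claim no novelty for the case $n=2$, for which see \cite{F1}.

The proofs treat the inner space as an arbitrary normed lattice. They compare both duality and weak collapse with the endpoint inequality \eqref{E} below, which does not involve $p$. Several tools come from earlier work. The greedy selections are those of \cite{F1,F2}. Rearrangements with respect to a size, and localization to an optimal set at a nearby level, appear in \cite{F4}. The partition formulas in Section \ref{sec:prelim} are analogues of those for Lorentz spaces in \cite{KM}, and the link between upper and lower estimates and local convexity goes back to \cite{K}. The separation argument in Lemma \ref{lem:dualweak} is in the spirit of Maurey's factorization theory \cite{M}. Lemma \ref{lem:obstruction} adapts a standard set system from the theory of pathological submeasures, for which see \cite{HC,K}.

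We work only with finite sets. Proposition \ref{prop:endpoint} treats duality at the endpoints $r\in\{1,\infty\}$. We do not characterize the settings in which duality holds with $p$ or $q$ in $\{1,\infty\}$, nor those in which the strong collapsing equivalence of \cite[Theorem 1.3]{F2} holds.

\subsection*{Guide to the paper}
Section \ref{sec:prelim} collects facts about rearrangements and two partition formulas. Section \ref{sec:equiv} contains the proofs of the three theorems and ends with the counterexamples. Section \ref{sec:examples} compares the pruning condition with the canopy and crop conditions.

\section{Preliminaries}\label{sec:prelim}

The constants implicit in $\lesssim$ and $\sim$ depend only on the exponents and on the constants in the hypotheses.

A lattice quasi-norm $Y$ has a \emph{lower $\sigma$-estimate} with constant $L$ if
\[
\Big(\sum_{A\in\mathcal A}\norm{f1_A}_Y^\sigma\Big)^{1/\sigma}\le L\norm{f}_Y
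\]
for all $f$ and all partitions $\mathcal A$ of $X$. It has an \emph{upper $\sigma$-estimate} if the reverse inequality holds up to a constant. Its K\"othe dual is the lattice norm $\norm{g}_{Y^\times}=\sup\{\pair{f,g}\colon\norm f_Y\le1\}$. If $Y$ is a norm, then $Y^{\times\times}=Y$, and an upper $r$-estimate for $Y$ with $1<r<\infty$ gives a lower $r'$-estimate for $Y^\times$ \cite[Proposition 1.f.5]{LT}. We also use \cite[Theorem 1.1(i)]{F1}: for $0<r<\infty$ and every outer measure $\mu$,
\begin{equation}\label{eq:collapse}
\norm f_{L^r_\mu(\ell^r_\omega)}\sim\norm f_{L^r(X,\omega)}.
\end{equation}

With $S$ as in \eqref{eq:size}, define
\[
f^*(t)=\min\{S(f1_{B^c})\colon\mu(B)\le t\},\qquad t\ge0.
\]
A set attaining the minimum is \emph{optimal for $f$ at $t$}. It is empty for small $t$, and it contains $\supp f$ for $t\ge\mu(\supp f)$. The function $f^*$ is bounded and nonincreasing, and it vanishes for $t\ge\mu(\supp f)$. Since $f^*(t)\le\lambda$ if and only if $\mu(S(f)>\lambda)\le t$, we have
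\[
\norm f_{L^p_\mu(Y,q)}=\norm{f^*}_{L^p(0,\infty)},
\]
and \eqref{eq:weak} is equivalent to
\begin{equation}\label{eq:weak2}
f^*(t)\le Wt^{-1/q}\norm f_Y\qquad\text{for all $f$ and all $t>0$}.
\end{equation}
For $q=\infty$ we take \eqref{eq:weak2} as the definition of weak collapse; it then always holds with $W=1$. Replacing $Y$ by an equivalent quasi-norm changes $f^*$ by a bounded factor. We will constantly use the inequalities
\[
\norm{f1_A}_Y\le\mu(A)^{1/q}S(f),\qquad f^*(s+t)\le(f1_{B^c})^*(t)\quad\text{if }\mu(B)\le s.
\]
If $Y$ is a norm, then so is $S$, and
\begin{equation}\label{eq:sum}
(f_1+f_2)^*(t)\le f_1^*(t)+S(f_2).
\end{equation}

\begin{lemma}\label{lem:greedy}
Let $q<\infty$. If $Y$ has a lower $q$-estimate with constant $L$, then it collapses weakly with respect to $(\mu,q)$ with constant $L$, for every $\mu$.
\end{lemma}

\begin{proof}
Take a maximal collection of pairwise disjoint sets $A$ with $\norm{f1_A}_Y^q>\lambda^q\mu(A)$, and let $B$ be its union. By maximality $S(f1_{B^c})\le\lambda$. Moreover, $\mu(B)\le\sum\mu(A)\le L^q\lambda^{-q}\norm f_Y^q$.
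\end{proof}

In particular, for every measure $\rho$ and every $\lambda>0$ there is a set $B$ with
\begin{equation}\label{eq:vitali}
\mu(B)\le\rho(X)/\lambda,\qquad\rho(A)\le\lambda\mu(A)\quad\text{for all }A\subseteq B^c.
\end{equation}

The next two lemmas express outer $L^p$ quasi-norms through partitions.

\begin{lemma}\label{lem:sup}
Let $1\le q<p<\infty$, and let $Y$ be a lattice norm with a lower $q$-estimate. Then
\[
\norm f_{L^p_\mu(Y,q)}\sim\mathbf R(f):=\max_{\mathcal A}\Big(\sum_{A\in\mathcal A}\mu(A)^{1-p/q}\norm{f1_A}_Y^p\Big)^{1/p},
\]
where $\mathcal A$ runs over the collections of pairwise disjoint nonempty sets. The functional $\mathbf R$ is a lattice norm with a lower $p$-estimate. If $Y$ has an upper $r$-estimate with $r\le p$, then so does $\mathbf R$.
\end{lemma}

\begin{proof}
Put $\phi_k=\mu(S(f)>2^k)$, so that $\norm f^p_{L^p_\mu(Y,q)}\sim\sum_{k\in\Z}2^{kp}\phi_k$.

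Going down from a large $k$, choose a maximal collection $\mathcal A_k$ of sets with $\norm{f1_A}_Y>2^k\mu(A)^{1/q}$ that are disjoint from each other and from those chosen before. Then $\phi_k\le\sum_{l\ge k}\sum_{A\in\mathcal A_l}\mu(A)$, and so
\[
\sum_k2^{kp}\phi_k\lesssim\sum_l\sum_{A\in\mathcal A_l}2^{lp}\mu(A)\le\mathbf R(f)^p.
\]

Conversely, fix $\mathcal A$, and now let $\mathcal A_k$ consist of the $A\in\mathcal A$ for which $\mu(A)^{-1/q}\norm{f1_A}_Y$ lies in $(2^{k+1},2^{k+2}]$. Let $F_k$ attain the minimum defining $\phi_k$. For $A\in\mathcal A_k$, the triangle inequality gives $\norm{f1_{A\cap F_k}}_Y\ge2^k\mu(A)^{1/q}$. The sets $F_l\setminus F_{l+1}$ with $l\ge k$ cover $F_k$, hence
\[
2^{kq}\sum_{A\in\mathcal A_k}\mu(A)\lesssim\norm{f1_{F_k}}_Y^q\le\Big(\sum_{l\ge k}2^{l+1}\phi_l^{1/q}\Big)^q.
\]
By Young's convolution inequality,
\[
\sum_k2^{kp}\sum_{A\in\mathcal A_k}\mu(A)\lesssim\sum_k\Big(\sum_{l\ge k}2^{(k-l)(p/q-1)}(2^{lp}\phi_l)^{1/q}\Big)^q\lesssim\sum_l2^{lp}\phi_l.
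\]
This proves the equivalence.

Minkowski's inequality gives the triangle inequality and the upper estimate for $\mathbf R$. Since $1-p/q<0$, the maximum defining $\mathbf R(f1_E)$ can be restricted to collections of subsets of $E$. Joining these collections for disjoint sets $E$ gives the lower $p$-estimate.
\end{proof}

\begin{lemma}\label{lem:inf}
Let $0<q<r<\infty$, $\theta=q/r$ and $h=f^r\omega$. Then $\norm{f1_A}^q_{L^q_\nu(\ell^r_\omega)}\sim\kappa_h(A)$ for every $A\subseteq X$. Consequently, weak collapse of $L^q_\nu(\ell^r_\omega)$ with respect to $(\mu,q)$ is equivalent to the pruning condition with exponent $\theta$, and the best constants satisfy $W^q\sim P$.
\end{lemma}

\begin{proof}
Replacing $f$ by $f1_A$, we may assume $A=X$. In this proof $S$ is formed with $L^r(X,\omega)$, $\nu$ and $r$. Let $F_k$ attain $\nu(S(f)>2^k)$. The sets $U_k=F_k\setminus F_{k+1}$ cover $\supp f$ and satisfy $h(U_k)\le2^{(k+1)r}\nu(F_k)$. Hence
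\[
\kappa_h(X)\le\sum_k2^{(k+1)q}\nu(F_k)\lesssim\norm f_{L^q_\nu(\ell^r_\omega)}^q.
\]

Conversely, let $\mathcal U$ be a partition of $X$ and write $h(U)=\lambda_U^r\nu(U)$. Remove the sets $U$ with $\lambda_U>\lambda$ and apply Lemma \ref{lem:greedy} to the rest of $f$. This gives
\[
\nu(S(f)>\lambda)\le\sum_{U\in\mathcal U}\nu(U)\min\{1,(\lambda_U/\lambda)^r\}.
\]
Integrating against $q\lambda^{q-1}d\lambda$, we get $\norm f^q_{L^q_\nu(\ell^r_\omega)}\le\frac r{r-q}\sum_U\nu(U)^{1-\theta}h(U)^\theta$.

The last assertion follows because every measure has the form $f^r\omega$ and, by homogeneity, it suffices to check \eqref{eq:weak} at any one value of $\lambda$.
\end{proof}

\section{Equivalence with norms}\label{sec:equiv}

In the next two subsections $Y$ is a lattice norm, $\mu$ is an outer measure, and $q,u\in[1,\infty]$ satisfy
\[
\gamma:=1/q+1/u>0.
\]
We form $S(f)$ and $f^*$ with $(Y,\mu,q)$. The corresponding objects formed with $(Y^\times,\mu,u)$ are denoted by $T(g)$ and $g^\sharp$. We set
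\[
H(f)=\sup\{\pair{f,g}\colon T(g)\le1\}
\]
and consider the inequality
\begin{equation}\tag{E}\label{E}
t^\gamma f^*(t)\le\Lambda H(f)\qquad\text{for all $f$ and all $t>0$}.
\end{equation}

\subsection{From weak collapse to duality}

\begin{lemma}\label{lem:E}
Let $q<\infty$. If $Y$ and $Y^\times$ collapse weakly with constant $W$ with respect to $(\mu,q)$ and $(\mu,u)$, respectively, then \eqref{E} holds with $\Lambda=\Lambda(q,u,W)$.
\end{lemma}

\begin{proof}
Let $M=\sup_tt^\gamma f^*(t)$, which is finite. Fix $t,\varepsilon>0$, let $F$ be optimal for $f$ at $t$, and put $f_1=f1_{F^c}$. Then
\begin{equation}\label{eq:f1}
S(f_1)\le Mt^{-\gamma},\qquad f^*(2t)\le f_1^*(t).
\end{equation}
Choose $g$ with $\norm g_{Y^\times}\le1$ and $\pair{f_1,g}=\norm{f_1}_Y$, and let $B$ be optimal for $g$ at $\varepsilon t$. Then $T(g1_{B^c})\le W(\varepsilon t)^{-1/u}$, so
\[
\norm{f_1}_Y\le\norm{f_11_B}_Y+\pair{f,g1_{B^c}}\le(\varepsilon t)^{1/q}Mt^{-\gamma}+W(\varepsilon t)^{-1/u}H(f).
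\]
We also have $f^*(2t)\le Wt^{-1/q}\norm{f_1}_Y$. Multiplying by $t^\gamma$ and taking the supremum in $t$, we obtain
\[
2^{-\gamma}M\le W\varepsilon^{1/q}M+W^2\varepsilon^{-1/u}H(f).
\]
It remains to choose $\varepsilon$ so that $W\varepsilon^{1/q}=2^{-\gamma-1}$.
\end{proof}

\begin{proposition}\label{prop:dual}
For all $f,g$ we have
\begin{equation}\label{eq:HL}
\pair{f,g}\lesssim\int_0^\infty f^*(t)g^\sharp(t)t^{\gamma-1}\,dt.
\end{equation}
Let $1<p<\infty$ with $p\gamma>1$, and put $\norm g_\bullet=\norm{t^{\gamma-1}g^\sharp(t)}_{L^{p'}(0,\infty)}$. If \eqref{E} holds, then
\begin{equation}\label{eq:dual}
\norm f_{L^p_\mu(Y,q)}\sim\sup\{\pair{f,g}\colon\norm g_\bullet\le1\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $F_k$ and $G_k$ be optimal for $f$ and $g$ at $2^k$, and put $B_k=F_k\cup G_k$. The sets $B_{k+1}\setminus B_k$ cover $\supp f$ and have outer measure at most $2^{k+2}$. The part of $\pair{f,g}$ on $B_{k+1}\setminus B_k$ is therefore at most $2^{(k+2)\gamma}f^*(2^k)g^\sharp(2^k)$. Summing in $k$ gives \eqref{eq:HL}. By H\"older's inequality, the right side of \eqref{eq:dual} is then controlled by the left side.

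For the converse, let $f\ne0$ and put
\[
\delta=\gamma-1/p>0,\qquad a_k=2^{k/p}f^*(2^k),\qquad\Sigma=\sum_ka_k^p\sim\norm f_{L^p_\mu(Y,q)}^p.
\]
By \eqref{eq:sum}, $f^*(2^k)\le(f1_{F_{k+1}})^*(2^k)+f^*(2^{k+1})$. Applying \eqref{E} to $f1_{F_{k+1}}$, we find $g_k$ supported in $F_{k+1}$ such that $T(g_k)\le1$ and
\[
a_k\le2^{-1/p}a_{k+1}+\Lambda2^{-k\delta}\pair{f,g_k}.
\]
Define $g=\sum_k2^{-k\delta}a_k^{p-1}g_k$. Only finitely many terms are nonzero. Multiply the last inequality by $a_k^{p-1}$ and sum in $k$. Since $\sum_ka_k^{p-1}a_{k+1}\le\Sigma$, we get
\[
(1-2^{-1/p})\Sigma\le\Lambda\pair{f,g}.
\]
The union of the sets $F_{k+1}$ with $k\le l-2$ has outer measure at most $2^l$, and $T$ is a norm. Hence
\[
2^{l\delta}g^\sharp(2^l)\le\sum_{k\ge l-1}2^{(l-k)\delta}a_k^{p-1}.
\]
Young's inequality gives $\norm g_\bullet^{p'}\sim\sum_l(2^{l\delta}g^\sharp(2^l))^{p'}\lesssim\Sigma$. Therefore $\pair{f,g}\gtrsim\Sigma^{1/p}\norm g_\bullet$.
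\end{proof}

\subsection{From duality to weak collapse}

We now take $u=q'$. Then $\gamma=1$ and $\norm g_\bullet=\norm g_{L^{p'}_\mu(Y^\times,q')}$.

\begin{lemma}\label{lem:HtoE}
Let $1<p<\infty$. If $\norm f_{L^p_\mu(Y,q)}\le D\sup\{\pair{f,g}\colon\norm g_\bullet\le1\}$ for all $f$, then \eqref{E} holds with $\Lambda=\Lambda(p,D)$.
\end{lemma}

\begin{proof}
Let $M,t,\varepsilon,f_1$ be as in the proof of Lemma \ref{lem:E}. Suppose $\norm g_\bullet\le1$, and let $B$ be optimal for $g$ at $\varepsilon t$. Then $T(g1_{B^c})\le(\varepsilon t)^{-1/p'}$, and $(g1_B)^\sharp$ vanishes on $[\varepsilon t,\infty)$. By \eqref{eq:HL} and \eqref{eq:f1},
\[
\pair{f_1,g}\le C\int_0^{\varepsilon t}f_1^*(s)g^\sharp(s)\,ds+\pair{f,g1_{B^c}}\le CMt^{-1}(\varepsilon t)^{1/p}+(\varepsilon t)^{-1/p'}H(f).
\]
On the other hand, $t^{1/p}f^*(2t)\le\norm{f_1}_{L^p_\mu(Y,q)}$. Applying the hypothesis to $f_1$, we obtain
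\[
M/2\le CD\varepsilon^{1/p}M+D\varepsilon^{-1/p'}H(f).
\]
Choose $\varepsilon$ so that $CD\varepsilon^{1/p}=1/4$.
\end{proof}

\begin{lemma}\label{lem:primalweak}
Let $1<q<\infty$. If \eqref{E} holds, then $Y$ collapses weakly with respect to $(\mu,q)$ with a constant $W(q,\Lambda)$.
\end{lemma}

\begin{proof}
Let $F$ be optimal for $f$ at $2t$. We have $H(f1_F)\le(2t)^{1/q'}\norm f_Y$. Thus \eqref{eq:sum} and \eqref{E} give
\[
f^*(t)\le f^*(2t)+2\Lambda t^{-1/q}\norm f_Y.
\]
The finite quantity $M=\sup_tt^{1/q}f^*(t)$ therefore satisfies $M\le2^{-1/q}M+2\Lambda\norm f_Y$.
\end{proof}

The corresponding statement for $Y^\times$ is more delicate. Duality only produces an average of exceptional sets, and an outer measure need not control the set where such an average is large. A lower estimate lets us use a bounded number of these sets instead.

\begin{lemma}\label{lem:dualweak}
Let $1<q<\infty$, and let $Y^\times$ have a lower $\sigma$-estimate with constant $L$, where $\sigma<\infty$. If \eqref{E} holds, then $Y^\times$ collapses weakly with respect to $(\mu,q')$ with a constant $W(q,\Lambda,\sigma,L)$.
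\end{lemma}

\begin{proof}
\textbf{Step 1.} Fix $f$ and $t>0$. For $k\ge0$, let $F_k$ be optimal for $f$ at $2^kt$. The sets $F_{k+1}\setminus F_k$ cover $\supp f\setminus F_0$. By \eqref{E},
\begin{equation}\label{eq:step1}
\norm{f1_{F_0^c}}_Y\le\sum_{k\ge0}(2^{k+1}t)^{1/q}f^*(2^kt)\le\Lambda_1t^{-1/q'}H(f),
\end{equation}
where $\Lambda_1=\Lambda_1(q,\Lambda)$.

\textbf{Step 2.} Fix $g$ with $\norm g_{Y^\times}=1$ and $t>0$. We claim that
\begin{equation}\label{eq:step2}
g\le wg+v,
\end{equation}
where $w$ is a convex combination of indicators of sets $B$ with $\mu(B)\le t$, and $v\ge0$ satisfies $T(v)\le\Lambda_1t^{-1/q'}$.

The real functions dominated by some such $wg+v$ form a closed convex set $\mathcal K$. If $g\notin\mathcal K$, there is a real function $f$ with $\int fg\,d\omega>\sup_{z\in\mathcal K}\int fz\,d\omega$. The supremum is finite, which forces $f\ge0$. But \eqref{eq:step1} gives
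\[
\pair{f,g}\le\pair{f,g1_{F_0}}+\Lambda_1t^{-1/q'}H(f)\le\sup_{z\in\mathcal K}\int fz\,d\omega.
\]
This contradiction proves \eqref{eq:step2}.

\textbf{Step 3.} On $G=\{w\le1/2\}$ we have $g\le2v$, so $T(g1_G)\le2\Lambda_1t^{-1/q'}$. For any $R\subseteq G^c$ we have $g1_R\le2wg1_R$. By the triangle inequality there is then a set $B$ with
\[
\mu(B)\le t,\qquad\norm{g1_{R\cap B}}_{Y^\times}\ge\tfrac12\norm{g1_R}_{Y^\times}.
\]
Start with $R=G^c$, and replace $R$ by $R\setminus B$ as long as $\norm{g1_R}_{Y^\times}>1/2$. The removed pieces of $g$ are disjointly supported and have norm greater than $1/4$. By the lower estimate, there are at most $J=(4L)^\sigma$ of them. We end with
\[
X=G\cup B_0\cup R,\qquad\mu(B_0)\le Jt,\qquad\norm{g1_R}_{Y^\times}\le1/2.
\]

\textbf{Step 4.} Let $W_0$ be the best constant of weak collapse for $Y^\times$. It is finite because $X$ is finite. Given $s>0$, apply Step 3 with $t=s/(2J)$. By \eqref{eq:sum},
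\[
g^\sharp(s)\le T(g1_G)+(g1_R)^\sharp(s/2)\le\big(2\Lambda_1(2J)^{1/q'}+2^{-1/q}W_0\big)s^{-1/q'}.
\]
Hence $(1-2^{-1/q})W_0\le2\Lambda_1(2J)^{1/q'}$.
\end{proof}

To iterate, we need lower estimates to pass to the next level.

\begin{lemma}\label{lem:inherit}
Let $1<p,q<\infty$. Suppose that $Y$ has a lower $\sigma$-estimate with constant $L$, where $\sigma<\infty$, and collapses weakly with respect to $(\mu,q)$ with constant $W$. Then $Z=L^p_\mu(Y,q)$ has a lower $\tau$-estimate for some $\tau<\infty$. Both $\tau$ and the constant depend only on $p,q,\sigma,L,W$.
\end{lemma}

\begin{proof}
We may increase $\sigma$ and assume $\sigma\ge p$. Let $A_1,\dots,A_J$ be pairwise disjoint, and put $f_i=f1_{A_i}$ and $b=J^{q/(2\sigma)}$. Let $F_s$ be optimal for $f$ at $s$, and put $E_t=F_{bt}\setminus F_t$. Then $\norm{f1_{E_t}}_Y\le(bt)^{1/q}f^*(t)$, and by \eqref{eq:sum},
\[
f_i^*(2t)\le(f_i1_{F_t^c})^*(t)\le f^*(bt)+Wt^{-1/q}\norm{f_i1_{E_t}}_Y.
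\]
The $\ell^p$ average over $i$ is at most the $\ell^\sigma$ average, so the lower estimate gives
\[
\Big(\frac1J\sum_if_i^*(2t)^p\Big)^{1/p}\le f^*(bt)+WLb^{1/q}J^{-1/\sigma}f^*(t).
\]
Taking $L^p$ norms in $t$ yields $\min_i\norm{f_i}_Z\lesssim J^{-c}\norm f_Z$ with $c=\min\{1,q/p\}/(2\sigma)$. So, for any partition, the $J$-th largest of the numbers $\norm{f1_A}_Z$ is $\lesssim J^{-c}\norm f_Z$. We can take $\tau=2/c$.
\end{proof}

\subsection{The duality theorems}

\begin{proof}[Proof of Theorem \ref{thm:n}]
Assume (i) or (ii). We prove by induction on $k$ that both properties hold up to level $k$, and that there is a lattice norm $Y_k$ such that $\bL_k\sim Y_k$, $\bL_k'\sim Y_k^\times$, and both $Y_k$ and $Y_k^\times$ have a lower estimate with a finite exponent. All constants are controlled as in the statement. For $k=1$ take $Y_1=L^{p_1}(X,\omega)$.

Let $k\ge2$, and put $Y=Y_{k-1}$, $\mu=\mu_k$, $q=p_{k-1}$, $p=p_k$. Then
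\[
\bL_k\sim L^p_\mu(Y,q),\qquad\bL_k'\sim L^{p'}_\mu(Y^\times,q').
\]
If $\bL_k$ satisfies \eqref{H}, Lemmas \ref{lem:HtoE}, \ref{lem:primalweak} and \ref{lem:dualweak} show that $Y$ and $Y^\times$ collapse weakly. Thus (ii) holds at level $k$ under either assumption. Lemma \ref{lem:E} and Proposition \ref{prop:dual}, applied to $Y$ and then to $Y^\times$, give
\[
\bL_k\sim(\bL_k')^\times,\qquad\bL_k'\sim\bL_k^\times.
\]
In particular (i) holds at level $k$. We take $Y_k=(\bL_k')^\times$, and Lemma \ref{lem:inherit} supplies the lower estimates.

Property (ii) always holds at level $2$ by Lemma \ref{lem:greedy}. Under the canopy condition it holds at the other levels by Proposition \ref{prop:canopy} below, whose proof does not use this theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
Level $2$ in Theorem \ref{thm:n} is automatic. So \eqref{H} for $L^p_\mu(\ell^q_\nu(\ell^r_\omega))$ is equivalent to the weak collapse of both $L^q_\nu(\ell^r_\omega)$ and $L^{q'}_\nu(\ell^{r'}_\omega)$. Moreover, the preceding proof shows that it implies equivalence with a norm, hence \eqref{T}.

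This pair of conditions and the number $\theta$ are unchanged by conjugating the exponents, so we may assume $q<r$. Then $q'>r'$, and $L^{q'}_\nu(\ell^{r'}_\omega)$ collapses weakly for every $\mu$ by Lemmas \ref{lem:sup} and \ref{lem:greedy}. By Lemma \ref{lem:inf}, the weak collapse of $L^q_\nu(\ell^r_\omega)$ is equivalent to the pruning condition with exponent $q/r=\theta$.
\end{proof}

The same lemmas apply when the innermost exponent is an endpoint.

\begin{proposition}\label{prop:endpoint}
Let $p,q\in(1,\infty)$ and $Z=L^q_\nu(\ell^\infty_\omega)$. The following properties are equivalent, with control of the constants as in Theorem \ref{thm:n}.
\begin{enumerate}[(i)]
\item Both $Z$ and $L^p_\mu(\ell^q_\nu(\ell^\infty_\omega))$ satisfy \eqref{H}.
\item The space $Z$ collapses weakly with respect to $(\mu,q)$, and for every $A\subseteq X$ there is a measure $\rho\le\nu$ with $\nu(A)\le\Lambda\rho(A)$.
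\end{enumerate}
They imply \eqref{H} for $L^{p'}_\mu(\ell^{q'}_\nu(\ell^1_\omega))$.
\end{proposition}

\begin{proof}
Consider \eqref{E} for $Y=L^\infty(X,\omega)$, the outer measure $\nu$, and the exponents $\infty$ and $1$. Here $T(g)\le1$ means $g\omega\le\nu$. Testing \eqref{E} on indicators gives the second condition in (ii). Conversely, that condition applied to $A=\{f\ge f^*(t)\}$ gives \eqref{E}, since $\nu(A)>t$ whenever $f^*(t)>0$. By Proposition \ref{prop:dual} and Lemma \ref{lem:HtoE}, it is therefore equivalent to \eqref{H} for $Z$, and it makes $Z$ equivalent to a norm.

Lemmas \ref{lem:greedy} and \ref{lem:E} and Proposition \ref{prop:dual}, applied to $Y=L^1(X,\omega)$, give $Z^\times\sim L^{q'}_\nu(\ell^1_\omega)$. This space collapses weakly by Lemmas \ref{lem:sup} and \ref{lem:greedy}. Now (i) implies (ii) by Lemmas \ref{lem:HtoE} and \ref{lem:primalweak}. The remaining assertions follow from Lemma \ref{lem:E} and Proposition \ref{prop:dual}, applied to a norm equivalent to $Z$ and to its dual.
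\end{proof}

\subsection{The range of exponents}

We use two special outer measures. Let $\mathbf 1$ be the outer measure equal to $1$ on every nonempty set. Then $f^*=\norm f_Y1_{[0,1)}$, and so
\begin{equation}\label{eq:trivial}
\mu_k=\mathbf 1\quad\Longrightarrow\quad\bL_k=\bL_{k-1}.
\end{equation}
Next, if $Y=\ell^q$ and $\mu$ is the counting measure, then $S(f)=\max f$ and $f^*$ is the classical rearrangement. Hence
\begin{equation}\label{eq:counting}
\omega,\mu_2,\dots,\mu_k\text{ are counting measures}\quad\Longrightarrow\quad\bL_k=\ell^{p_k}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:range}, except for necessity in (i)]
\textbf{Sufficiency in (i).} If all $p_i=1$, then $\bL_n\sim L^1(X,\omega)$ by \eqref{eq:collapse}. Assume \eqref{eq:range}, and write $p=p_n$, $q=p_{n-1}$, $r=p_1$. By \eqref{eq:collapse}, $\bL_j\sim L^r(X,\omega)$. Repeated use of Lemma \ref{lem:sup} shows that $\bL_{n-1}$ is equivalent to a lattice norm $Y$ with a lower $q$-estimate and an upper $r$-estimate.

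Take $u=r'$. By Lemma \ref{lem:greedy}, $Y$ and $Y^\times$ collapse weakly with respect to $(\mu_n,q)$ and $(\mu_n,u)$; for $r=1$ the second statement is trivial. Lemma \ref{lem:E} gives \eqref{E} with $\gamma=1/q+1/r'\le1$. The last inequality in \eqref{eq:range} says precisely that $p\gamma>1$, and in particular $p>1$. By Proposition \ref{prop:dual}, $\bL_n$ is equivalent to a norm.

\textbf{Property (ii).} The functional $S$ inherits \eqref{T} from $Y$ with the same constant. The converse follows from \eqref{eq:trivial}.

\textbf{Property (iii).} If $p_1=\dots=p_{n-1}$, then property (ii) of Theorem \ref{thm:n} holds by \eqref{eq:collapse} and Lemma \ref{lem:greedy}. Conversely, suppose that $\bL_n$ satisfies \eqref{H} uniformly. By \eqref{eq:trivial}, so does every $\bL_k$, and hence property (ii) of Theorem \ref{thm:n} holds uniformly.

Let $2\le k\le n-1$ and $\abs X=m$. By \eqref{eq:counting} and \eqref{eq:trivial}, we can arrange that $\bL_k=\ell^{p_{k-1}}$, that $\bL_k'=\ell^{p_{k-1}'}$, and that $\mu_{k+1}$ is the counting measure. Testing the two weak collapses on $1_X$ at level $1/2$ gives
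\[
m^{1/p_k}\lesssim m^{1/p_{k-1}},\qquad m^{1/p_k'}\lesssim m^{1/p_{k-1}'}.
\]
As $m$ is arbitrary, $p_k=p_{k-1}$.
\end{proof}

\subsection{Counterexamples}

The main obstruction is a converse to the use of lower estimates in the preceding proof.

\begin{lemma}\label{lem:obstruction}
Let $0<p,q<\infty$ and let $N$ be a positive integer. Suppose that the lattice quasi-norm $Y$ fails the lower $q$-estimate with constant $L$, where $L^q=(N+1)\binom{2N}N$. Then there is an outer measure $\mu$ for which the constant in \eqref{T} for $L^p_\mu(Y,q)$ is at least $N^{1/p}/2$. The same conclusion holds for $q=\infty$ and $Y=\ell^\infty$ on a set of $\binom{2N}N$ points.
\end{lemma}

\begin{proof}
Let $q<\infty$. Take $f$ with $\norm f_Y=1$ that violates the lower estimate, and put $a(A)=\norm{f1_A}_Y^q\le1$. Choose a partition $\mathcal A$ of $\supp f$ maximizing $\sum_{A\in\mathcal A}a(A)$, and call its members blocks. The maximum exceeds $L^q$. By maximality,
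\begin{equation}\label{eq:blocks}
a\Big(\bigcup_{A\in\mathcal B}A\Big)\le\sum_{A\in\mathcal B}a(A)\qquad\text{for all }\mathcal B\subseteq\mathcal A.
\end{equation}
We can choose disjoint subcollections $\mathcal A_I\subseteq\mathcal A$, indexed by the $N$-element subsets $I$ of $\{1,\dots,2N\}$, with $N\le\sum_{A\in\mathcal A_I}a(A)<N+1$. Let $E_i$ be the union of the blocks in those $\mathcal A_I$ with $i\in I$, and let $E=\bigcup_iE_i$. Generate $\mu$ by giving each block $A$ the cost $a(A)$, and giving the cost $1$ to each $E_i$ and to $X\setminus\supp f$.

A covering of a set $V$ either uses a set of cost $1$, or consists of blocks. In both cases its cost is at least $a(V)$, in the second by \eqref{eq:blocks}. Thus $S(f)\le1$, and $f_i=f1_{E_i}$ satisfies $\norm{f_i}_{L^p_\mu(Y,q)}\le\mu(E_i)^{1/p}\le1$.

Now let $\mu(B)<N$. An optimal covering of $B$ uses fewer than $N$ of the sets $E_i$, so some $I$ contains none of their indices. The covering cannot use every block of $\mathcal A_I$. Hence some block $A\in\mathcal A_I$ is disjoint from $B$, and
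\[
S(f1_{E\setminus B})\ge(a(A)/\mu(A))^{1/q}\ge1.
\]
So $(f1_E)^*\ge1$ on $[0,N)$. Since $\sum_{i=1}^{2N}f_i=Nf1_E$, the sum has quasi-norm at least $N^{1+1/p}$, which proves the claim.

For $q=\infty$, take the sets $I$ as the points of $X$, let $f=1_X$, and generate $\mu$ by the sets $E_i=\{I\colon i\in I\}$ with cost $1$. The same two bounds hold.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:range}(i)]
Suppose that $p_n<\infty$ and that $\bL_n$ satisfies \eqref{T} uniformly. By \eqref{eq:trivial}, so does every $\bL_k$. By \eqref{eq:counting}, all $p_k\ge1$.

\textbf{Step 1: monotonicity.} Apply Lemma \ref{lem:obstruction} for $k=n-1,\dots,1$ in turn, using \eqref{eq:counting} to rule out $p_k=\infty$. It shows that each such $p_k$ is finite and that $\bL_k$ has a lower $p_k$-estimate uniformly. Since $\bL_k$ can equal $\ell^{p_{k-1}}$, we get $p_1\le\dots\le p_{n-1}$.

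\textbf{Step 2: no repetition after an increase.} Suppose that $r=p_{k-2}<q=p_{k-1}=p_k$ for some $3\le k\le n-1$. Let $X$ be an array with $m$ rows and $N$ columns, where $m\ge2^NN^{q/r}$. Take $\omega,\mu_2,\dots,\mu_{k-2}$ to be counting measures, and let $\mu_{k-1}(A)$ be the number of rows meeting $A$. Then $Y=\bL_{k-1}$ is the $\ell^q$ norm of the $\ell^r$ norms of the rows. Generate $\mu_k$ by giving each row the cost $1$ and the $i$-th column the cost $2^i$.

Every nonempty set has $\mu_k\ge1$. Hence the indicator of each row has $\bL_k$ quasi-norm at least $N^{1/r}$.

For $0\le l\le N$, let $B_l$ be the union of the first $l$ columns, so that $\mu_k(B_l)\le2^{l+1}-2$. Suppose that $A\subseteq B_l^c$ is optimally covered by $a$ rows and $b$ columns. These columns have indices greater than $l$. Thus $\mu_k(A)\ge a$, and $\mu_k(A)\ge2^{l+b}$ if $b\ge1$. Moreover, $\norm{1_A}_Y\le a^{1/q}N^{1/r}+m^{1/q}b^{1/r}$. It follows that
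\[
S(1_{B_l^c})\le N^{1/r}+\sup_{b\ge1}m^{1/q}b^{1/r}2^{-(l+b)/q}\lesssim(m2^{-l})^{1/q}.
\]
Since $B_N=X$, we obtain $\norm{1_X}_{\bL_k}^q\lesssim\sum_{l<N}2^{l+1}m2^{-l}=2mN$. The lower $q$-estimate applied to the rows would give $mN^{q/r}\lesssim mN$, which is false for large $N$. This proves the first part of \eqref{eq:range}.

\textbf{Step 3: the last exponent.} Write $p=p_n$, $q=p_{n-1}$, $r=p_1$ and $\alpha=1/p-1/q+1/r$. Let $\omega$ be the counting measure and $\mu_2=\dots=\mu_{n-1}=\mathbf 1$, so that $\bL_n=L^p_{\mu_n}(\ell^r,q)$.

First let $\mu_n$ be the counting measure on $X=\{1,\dots,m\}$, as in \cite[Subsection 3.4]{F2}. Indicators of points have quasi-norm $1$. Since $1_X^*(t)\ge(m/2)^{1/r-1/q}$ for $t\le m/2$, we have $\norm{1_X}_{\bL_n}\ge(m/2)^\alpha$. Hence $\alpha\le1$.

Suppose that $\alpha=1$ and $r<q$. Then $p>1$ and $1/r-1/q=1/p'$, so H\"older's inequality gives $S(f)\le\norm f_{\ell^{p'}}$. For $f(x)=1/x$, removing the first $i-1$ points gives
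\[
f^*(i-1)\le\Big(\sum_{x\ge i}x^{-p'}\Big)^{1/p'}\lesssim i^{-1/p}.
\]
Thus $f$ and its cyclic shifts have quasi-norm $\lesssim(1+\log m)^{1/p}$. The sum of the $m$ shifts is at least $(\log m)1_X$, so its quasi-norm is at least $(m/2)\log m$. This contradicts \eqref{T} for large $m$.

Finally, suppose that $\alpha=1$ and $r=q$, so that $p=1$. The failure of \eqref{T} for $r>1$ is due to \cite{F1}; we include an example for completeness. Let $X$ consist of the dyadic intervals $I\subseteq[0,1)$ with $\abs I\ge2^{-m}$. Generate $\mu_n$ by the $2^m$ maximal chains, each with cost $1$. The indicator of each chain has quasi-norm at most $(m+1)^{1/r}$, and the sum of these indicators is $f(I)=2^m\abs I$. For $l\le m$, a set with $\mu_n(B)<2^l$ misses some interval of length $2^{-l}$. So $f^*(t)\ge2^{m-l}$ for $t<2^l$, and $\norm f_{\bL_n}\ge m2^{m-1}$. Hence \eqref{T} forces $r=1$, and all $p_i$ equal $1$.
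\end{proof}

\section{Examples}\label{sec:examples}

We recall the conditions of \cite{F2}, which have parameters $\Phi,K\ge1$. A collection $\mathcal A$ of pairwise disjoint sets is \emph{$\nu$-Carath\'eodory} if
\[
\sum_{A\in\mathcal A}\nu(U\cap A)\le K\nu\Big(U\cap\bigcup\mathcal A\Big)\qquad\text{for all }U\subseteq X.
\]
Both conditions require a family $\mathcal E$ of subsets of $X$ and, for each $A\subseteq X$, a collection $\mathcal C(A)$ of pairwise disjoint members of $\mathcal E$. The union $\mathbf B(A)$ of $\mathcal C(A)$ must contain $A$, be monotone in $A$, and satisfy $\mu(\mathbf B(A))\le\Phi\mu(A)$.

The \emph{canopy condition} asks that a $\nu$-Carath\'eodory collection $\mathcal A$ remain so after adding any set disjoint from $\mathbf B(\bigcup\mathcal A)$.

The \emph{crop condition} asks that every $\mathcal A\subseteq\mathcal E$ have a $\nu$-Carath\'eodory subcollection $\mathcal D$ with the following property. If $F$ is disjoint from $\bigcup\mathcal D$, then $\mathbf B(F)$ is the union of $\mathcal C(F)\setminus\mathcal A$.

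\subsection{Settings with the canopy condition}

\begin{proposition}\label{prop:canopy}
Assume the canopy condition for $(X,\mu,\nu)$. Let $Y$ be any lattice quasi-norm, $0<q<\infty$ and $0<r\le\infty$. Then $Z=L^q_\nu(Y,r)$ collapses weakly with respect to $(\mu,q)$ with constant $(\Phi K)^{1/q}$. In particular, the pruning condition holds for every $\theta$, with $P\lesssim_\theta\Phi K$.
\end{proposition}

\begin{proof}
We first argue as in \cite[Lemma 3.2]{F2}. Let $\mathcal A$ be $\nu$-Carath\'eodory, let $S$ be formed with $(Y,\nu,r)$, and let $F$ attain $\nu(S(f)>\lambda)$. Then $\nu(S(f1_A)>\lambda)\le\nu(F\cap A)$. Summing over $A$ and integrating in $\lambda$ gives
\[
\sum_{A\in\mathcal A}\norm{f1_A}_Z^q\le K\norm f_Z^q.
\]
Now fix $\lambda$. For as long as possible, choose sets $A_1,A_2,\dots$ such that $A_i$ is disjoint from $\mathbf B(\bigcup_{l<i}A_l)$ and $\norm{f1_{A_i}}_Z^q>\lambda^q\mu(A_i)$. They form a $\nu$-Carath\'eodory collection. Hence $B=\mathbf B(\bigcup_iA_i)$ satisfies $\mu(B)\le\Phi K\lambda^{-q}\norm f_Z^q$, and $\norm{f1_A}_Z^q\le\lambda^q\mu(A)$ for all $A\subseteq B^c$. The last assertion follows from Lemma \ref{lem:inf}.
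\end{proof}

\subsection{Settings with the crop condition}

Given $h$ and $\theta$, fix a partition attaining $\kappa_h(X)$, and let $\mathcal U$ consist of its members with $h(U)>0$. Put
\begin{equation}\label{eq:rho}
d_U=h(U)/\nu(U),\qquad\rho(A)=\sum_{U\in\mathcal U}d_U^{\theta-1}h(A\cap U).
\end{equation}
Then $\rho$ is a measure and $\rho(X)=\kappa_h(X)$.

\begin{proposition}\label{prop:crop}
The crop condition implies the pruning condition for every $\theta\in(0,1)$, with $P=4^{1+1/\theta}\Phi K$.
\end{proposition}

\begin{proof}
The best pruning parameter $P_0$ is finite, since we can always take $B=X$ or $B=\varnothing$ according to whether $\kappa_h(X)$ exceeds $\min_x\mu(\{x\})$ or not. Fix $h$ and put $L=4^{1/\theta}K$. By \eqref{eq:vitali}, there is a set $B_0$ with
\[
\mu(B_0)\le2L\Phi\kappa_h(X),\qquad\rho(V)\le(2L\Phi)^{-1}\mu(V)\quad\text{for all }V\subseteq B_0^c.
\]
As in the construction of the dualizing function in \cite{F2}, we discard sets of low density. For $U\in\mathcal U$, let
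\[
\mathcal A_U=\{E\in\mathcal E\colon h((E\cap U)\setminus B_0)<L^{-1}d_U\nu(E\cap U)\},
\]
let $\mathcal D_U$ be the subcollection given by the crop condition, and put $R_U=(U\setminus B_0)\cap\bigcup\mathcal D_U$. The Carath\'eodory property gives $h(R_U)\le KL^{-1}h(U)$. Hence $R=\bigcup_UR_U$ satisfies $\kappa_h(R)\le\kappa_h(X)/4$.

Let $A$ be disjoint from $B_0\cup R$, and put $V=\mathbf B(A)\setminus B_0\supseteq A$. The set $A\cap U$ is disjoint from $\bigcup\mathcal D_U$. It is therefore covered by pairwise disjoint sets $E\in\mathcal E\setminus\mathcal A_U$ contained in $\mathbf B(A)$. This gives $\nu(A\cap U)\le Ld_U^{-1}h(V\cap U)$, and so
\[
\kappa_h(A)\le\sum_{U\in\mathcal U}\nu(A\cap U)^{1-\theta}h(V\cap U)^\theta\le L\rho(V)\le\mu(A)/2.
\]

Finally, apply the pruning condition with parameter $P_0$ to the restriction of $2^{1/\theta}h$ to $R$. We get a set $B_1$ with $\mu(B_1)\le P_0\kappa_h(X)/2$ such that $\kappa_h(A\cap R)\le\mu(A)/2$ for all $A\subseteq B_1^c$. By subadditivity, $\kappa_h(A)\le\mu(A)$ for all $A$ disjoint from $B_0\cup B_1$. Thus $P_0\le2L\Phi+P_0/2$.
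\end{proof}

\subsection{Dependence on the exponent}

The pruning condition becomes weaker as $\theta$ increases.

\begin{proposition}\label{prop:monotone}
Let $0<\theta<\eta<1$. The pruning condition with exponent $\theta$ and parameter $P$ implies the one with exponent $\eta$ and parameter $P+1$.
\end{proposition}

\begin{proof}
Given $h$, define $\mathcal U$, $d_U$ and $\rho$ as in \eqref{eq:rho}, with exponent $\eta$. Put $\widetilde h(A)=\sum_Ud_U^{\eta/\theta-1}h(A\cap U)$. Using the same partition, we see that
\[
\kappa^\theta_{\widetilde h}(X)\le\rho(X)=\kappa_h^\eta(X).
\]
Let $b=(1-\eta)/(1-\theta)$, so that $\eta=b\theta+1-b$. At every point the weights satisfy $h^\eta=\widetilde h^{b\theta}\rho^{1-b}$. H\"older's inequality gives, for every set $V$,
\[
\nu(V)^{1-\eta}h(V)^\eta\le\big(\nu(V)^{1-\theta}\widetilde h(V)^\theta\big)^b\rho(V)^{1-b}.
\]
Summing over a partition attaining $\kappa^\theta_{\widetilde h}(A)$ and using H\"older's inequality again, we get $\kappa_h^\eta(A)\le\kappa^\theta_{\widetilde h}(A)^b\rho(A)^{1-b}$. We take $B$ to be the union of the pruning set for $\widetilde h$ and the set in \eqref{eq:vitali} with $\lambda=1$.
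\end{proof}

Every threshold occurs. Fix $\beta\in(0,1)$, and on a set of $m$ points let
\[
\nu=\mathbf 1,\qquad\mu(A)=\abs A^\beta.
\]
Then $\kappa_h(A)=h(A)^\theta$. If $\theta\ge\beta$, the set function $\mu^{1/\theta}$ is an outer measure. Applying \eqref{eq:vitali} to it gives the pruning condition with $P=1$. If $\theta<\beta$, take $h$ to be twice the counting measure. Every point must then belong to $B$, so $P\ge2^{-\theta}m^{\beta-\theta}$.

By Theorem \ref{thm:double}, for $p,q,r\in(1,\infty)$ with $q\ne r$, these settings satisfy \eqref{H} uniformly in $m$ if and only if
\[
\min\{q/r,\,q'/r'\}\ge\beta.
\]
By Propositions \ref{prop:canopy} and \ref{prop:crop}, they satisfy neither the canopy condition nor the crop condition with parameters bounded in $m$. The example also shows that a necessary and sufficient condition for duality cannot be independent of the exponents.

\end{document}
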